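\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Div}{\overline{\mathrm{div}}\,}

\begin{document}
\title{Three-term inequalities in warped product manifolds without curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp inequalities of Kwong and Wei between the $k$-th boundary momentum, the area and a weighted volume, including the equality cases. For star-shaped mean convex hypersurfaces, the proof consists of two applications of the divergence theorem to explicit vector fields. It works in every warped product with an increasing convex warping function. For convex hypersurfaces in the sphere, the proof uses the Crofton formula. No curvature flow or other differential equation is solved.
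\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the family of inequalities
\begin{equation}\label{main}
\int_\Sigma\lambda^k\,d\mu\ge\frac{n}{n+k}|N|^{-\frac kn}|\Sigma|^{\frac{n+k}{n}}+k\int_\Omega\lambda^{k-1}\lambda'\,dv+\frac{k}{n+k}\lambda^k(a)|\Gamma|
\end{equation}
in a warped product $\overline M^{n+1}=[a,b)\times N^n$ with metric $dr^2+\lambda(r)^2g_N$. Here $\Sigma$ is a closed hypersurface, $\Omega$ is the region that it encloses, and $\Gamma=\{a\}\times N$. In the space forms $N$ is the unit sphere $\mathbb S^n$, whose area we denote by $\omega_n$, and the last term vanishes.

Let us recall where these inequalities come from. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} extended Weinstock's bound for the first Steklov eigenvalue to convex domains in $\mathbb R^{n+1}$, by means of a sharp lower bound for $\int_\Sigma r^2d\mu$. For star-shaped strictly mean convex hypersurfaces in $\mathbb R^{n+1}$, Gir\~ao and Rodrigues \cite{GR} proved
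\begin{equation}\label{GRineq}
\int_\Sigma r\,d\mu\ge\frac{n}{n+1}\omega_n^{-\frac1n}|\Sigma|^{\frac{n+1}{n}}+|\Omega|.
\end{equation}
Kwong and Wei \cite{KW} showed that \eqref{GRineq} implies the Weinstock inequality, and generalized it to \eqref{main} for all $k\ge1$. Their main result \cite[Theorems 4.1--4.3]{KW} covers star-shaped mean convex hypersurfaces in $\mathbb R^{n+1}$, in $\mathbb H^{n+1}$ and in two classes of warped products, as well as convex hypersurfaces in $\mathbb S^{n+1}$. We prove this result in all of these cases. The quermassintegral inequalities of \cite[Section 5]{KW} form a separate family, which we do not treat.

The earlier proofs of \eqref{main} that we know of all use the inverse mean curvature flow. In \cite{KW}, a monotonicity formula is combined with the existence and convergence theorems of Gerhardt \cite{Ge90,Ge11,Ge15}, Urbas \cite{Ur}, Scheuer \cite{Sch} and H.~Zhou \cite{Zh}, according to the ambient space. Recently Gao, Wei and R.~Zhou \cite{GWZ} extended the Euclidean case to outward minimizing domains and to $k>0$. Their argument is the closest to ours, since it applies a Gauss--Green formula to a weighted calibration. Their calibration, however, comes from the weak inverse mean curvature flow, and they still need a monotone quantity and its limit.

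The main observation of this paper is that $\Sigma$ can be compared directly with the slice $\{r=R\}$ of the same area. We split $\lambda^k(r)-\lambda^k(R)$ into its positive and negative parts. The positive part is estimated by the divergence theorem inside $\Omega$, with the field $\partial_r$. The negative part is estimated by the divergence theorem outside $\Omega$, with the unit normal of $\Sigma$ transported along the radial lines. The difference of the two estimates is exactly \eqref{main}. The argument needs only $k>0$, $H\ge0$, $\lambda'>0$ and $\lambda''\ge0$. In particular, the curvature conditions on $N$ and the asymptotic conditions on $\lambda$ in \cite{KW} can be dropped. In the sphere, where $\lambda''<0$, we make the same comparison by counting intersections with great circles.

The individual tools are classical. The estimate with $\partial_r$ is a truncated form of the standard computation used in \cite[Lemma 3.1]{KW}. The exterior field is a sub-calibration, as in \cite{DP}. In $\mathbb R^{n+1}$ it is the familiar normal field of the foliation by dilates of $\Sigma$, and it reflects the known fact that star-shaped mean convex domains are outward minimizing (see \cite[Corollary 3.8]{FM}). The device of estimating separately inside and outside a comparison ball goes back at least to Weinberger \cite{We}. The Crofton formula is the standard way to compare the perimeter of a convex set with that of a larger set \cite{Sa}. What we add is the way of combining these tools to obtain \eqref{main}.

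The paper is arranged as follows. Section \ref{sec2} recovers the Weinstock inequality from \eqref{GRineq} and is not used afterwards. Section \ref{sec3} constructs the exterior field and proves the comparison with slices. Section \ref{sec4} proves \eqref{main}, first in the space forms and then in warped products.

\section{The Weinstock inequality as a consequence}\label{sec2}

Throughout the paper $n\ge1$, and hypersurfaces are smooth and closed. \emph{Mean convex} means $H\ge0$ for the outward unit normal $\nu$. As in \cite{KW}, \emph{star-shaped} means that $\Sigma$ is a smooth radial graph. In $\mathbb R^{n+1}$ and $\mathbb H^{n+1}$ the graph may be taken about any point, which need not be the origin.

For a bounded domain $\Omega\subset\mathbb R^{n+1}$ with boundary $\Sigma$ and for $\beta\ge0$, let
\[
\sigma(\Omega,\beta)=\inf\frac{\int_\Omega|\overline\nabla u|^2dv+\beta\int_\Sigma|\nabla u|^2d\mu}{\int_\Sigma u^2d\mu},
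\]
where $u\in C^\infty(\overline\Omega)$, $u|_\Sigma\not\equiv0$, $\int_\Sigma u\,d\mu=0$, and $\nabla$ is the gradient along $\Sigma$. This is the first nonzero Wentzell eigenvalue, and for $\beta=0$ the first nonzero Steklov eigenvalue. On a ball of radius $R$ it equals $1/R+n\beta/R^2$.

\begin{theorem}[cf.\ {\cite[Theorems 2.1 and 2.2]{KW}}]\label{weinstock}
Suppose that $\Sigma=\partial\Omega\subset\mathbb R^{n+1}$ is star-shaped and mean convex. Define $R$ and $R_0$ by $|\Sigma|=\omega_nR^n$ and $(n+1)|\Omega|=\omega_nR_0^{n+1}$. Then
\[
\sigma(\Omega,\beta)\le\frac1R+\frac{n\beta}{R_0^2},
\]
with equality exactly for balls.
\end{theorem}

\begin{proof}
We follow \cite{BFNT,KW}, with a small change in the algebra. Put the origin at the barycenter of $\Sigma$. Testing with the coordinate functions and summing gives
\begin{equation}\label{test}
\sigma(\Omega,\beta)\int_\Sigma r^2d\mu\le(n+1)|\Omega|+n\beta|\Sigma|.
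\end{equation}
Let $I=\int_\Sigma r\,d\mu$. By Theorem \ref{spaceforms} below with $k=1$, and by the divergence theorem,
\begin{equation}\label{two}
I\ge\frac{n}{n+1}R|\Sigma|+|\Omega|,\qquad I\ge(n+1)|\Omega|.
\end{equation}
Adding these with the weights $\frac{n+1}{n}$ and $\frac{n-1}{n}$ gives $2I\ge R|\Sigma|+(n+1)|\Omega|$. Hence
\begin{equation}\label{mom1}
\int_\Sigma r^2d\mu\ge2RI-R^2|\Sigma|\ge(n+1)R|\Omega|,
\end{equation}
and equality forces $r\equiv R$ on $\Sigma$. The first inequality in \eqref{two} and the AM--GM inequality also give
\[
I\ge(R|\Sigma|)^{\frac n{n+1}}\big((n+1)|\Omega|\big)^{\frac1{n+1}}=R_0|\Sigma|.
\]
So $\int_\Sigma r^2d\mu\ge I^2/|\Sigma|\ge R_0^2|\Sigma|$. Together with \eqref{test} and \eqref{mom1}, this proves the theorem.
\end{proof}

\begin{remark}
The case $\beta=0$ is the Weinstock inequality, obtained here without the isoperimetric inequality. The latter says that $R\ge R_0$, so Theorem \ref{weinstock} also shows that the ball maximizes $\sigma(\Omega,\beta)$ in this class when the volume is fixed.
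\end{remark}

\section{A comparison with slices in warped product manifolds}\label{sec3}

Let $(N^n,g_N)$ be a closed Riemannian manifold, and let $\overline M^{n+1}=[a,\infty)\times N$ carry the metric $dr^2+\lambda(r)^2g_N$. We assume that $\lambda$ is smooth on $[a,\infty)$ and that
\begin{equation}\label{warp}
\lambda>0,\qquad\lambda'>0,\qquad\lambda''\ge0\qquad\text{on }(a,\infty).
\end{equation}
If $\lambda(a)=0$, then $\Gamma=\{a\}\times N$ is regarded as a point. Taking $a=0$, $N=\mathbb S^n$ and $\lambda=r$ or $\sinh r$ gives $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$. We write
\[
B_s=\{r<s\},\qquad S_s=\{r=s\}.
\]
Since $dv=\lambda^n\,dr\,d\mu_N$, we have $|S_s|=|N|\lambda^n(s)$ and $\Div\partial_r=n\lambda'/\lambda>0$.

Let $\Omega\subset\overline M$ be a bounded open set enclosed by a hypersurface $\Sigma$. In $\mathbb R^{n+1}$ and $\mathbb H^{n+1}$ its position relative to the origin is arbitrary. In the other warped products we require $\Gamma\subset\Omega$.

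\begin{lemma}\label{field}
Let $\rho:N\to(a,\infty)$ be smooth, let $\Omega=\{(r,\theta):r<\rho(\theta)\}$, and suppose that $\Sigma=\{r=\rho(\theta)\}$ is mean convex. Then there is a smooth vector field $X$ on $\overline M\setminus\Omega$ such that
\begin{equation}\label{X}
|X|=1,\qquad\Div X\ge0,\qquad X|_\Sigma=\nu.
\end{equation}
\end{lemma}

\begin{proof}
Write the normal at $(\rho(\theta),\theta)$ as $\nu=\alpha(\theta)\partial_r+\lambda(\rho(\theta))^{-1}Z(\theta)$. Here $\alpha>0$, $Z$ is a vector field on $N$, and $\alpha^2+|Z|_{g_N}^2=1$. For $r>a$ define
\[
X(r,\theta)=\alpha(\theta)\partial_r+\lambda(r)^{-1}Z(\theta).
\]
This is a unit field extending $\nu$. Along $\Sigma$ we therefore have
\[
\Div X=\mathrm{div}_\Sigma\,\nu+\langle\overline\nabla_\nu X,X\rangle=H\ge0.
\]
On the other hand,
\[
\lambda(r)\,\Div X=n\alpha(\theta)\lambda'(r)+\mathrm{div}_NZ(\theta),
\]
which is nondecreasing in $r$ because $\lambda''\ge0$. Hence $\Div X\ge0$ for $r\ge\rho(\theta)$.
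\end{proof}

\begin{proposition}\label{compare}
Suppose that $\overline M\setminus\Omega$ carries a smooth vector field $X$ satisfying \eqref{X}. Let $f=f(r)$ be continuous on $[a,\infty)$, and of class $C^1$ with $f'>0$ on $(a,\infty)$. Then for every $R>a$,
\begin{equation}\label{comp}
\int_\Sigma f\,d\mu-\int_\Omega f'\,dv\ge f(R)|\Sigma|-\int_{B_R}f'\,dv,
\end{equation}
with equality if and only if $\Omega=B_R$.
\end{proposition}

\begin{proof}
Let $p=\max\{f-f(R),0\}$ and $q=\max\{f(R)-f,0\}$. The function $p$ vanishes on $B_R$, and in particular near $\Gamma$. The divergence theorem in $\Omega$ gives
\begin{equation}\label{inside}
\int_\Sigma p\,d\mu\ge\int_\Sigma\langle p\,\partial_r,\nu\rangle\,d\mu
=\int_{\Omega\setminus B_R}\Big(f'+\frac{n\lambda'}{\lambda}\,p\Big)dv
\ge\int_{\Omega\setminus B_R}f'\,dv.
\end{equation}
The function $q$ vanishes outside $B_R$. The divergence theorem in $\overline M\setminus\Omega$, whose outward normal is $-\nu$, gives
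\begin{equation}\label{outside}
\int_\Sigma q\,d\mu=\int_\Sigma\langle qX,\nu\rangle\,d\mu
=\int_{B_R\setminus\Omega}\Big(f'\langle\partial_r,X\rangle-q\,\Div X\Big)dv
\le\int_{B_R\setminus\Omega}f'\,dv.
\end{equation}
(If $f'$ is unbounded near $a$, apply it to the Lipschitz field $\min\{q,q(a+\varepsilon)\}X$ and let $\varepsilon\to0$.) Since $p-q=f-f(R)$, subtracting \eqref{outside} from \eqref{inside} yields
\[
\int_\Sigma\big(f-f(R)\big)d\mu\ge\int_\Omega f'\,dv-\int_{B_R}f'\,dv,
\]
which is \eqref{comp}.

Equality is clear when $\Omega=B_R$. Conversely, equality in \eqref{inside} forces the open set $\Omega\setminus\overline{B_R}$ to be empty. Equality in \eqref{outside} forces both $X=\partial_r$ and $\Div X=0$ on the open set $B_R\setminus(\overline\Omega\cup\Gamma)$. As $\Div\partial_r>0$, this set is empty too. Hence $\Omega=B_R$.
\end{proof}

\section{Inequalities for the $k$-th boundary momentum}\label{sec4}

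We now take $f=\lambda^k$ with $k>0$, and choose $R$ so that $|S_R|=|\Sigma|$. Then the right side of \eqref{comp} is
\begin{equation}\label{value}
\begin{aligned}
f(R)|\Sigma|-\int_{B_R}f'\,dv
&=|N|\lambda^{n+k}(R)-\frac{k}{n+k}|N|\big(\lambda^{n+k}(R)-\lambda^{n+k}(a)\big)\\
&=\frac{n}{n+k}|N|^{-\frac kn}|\Sigma|^{\frac{n+k}{n}}+\frac{k}{n+k}\lambda^k(a)|\Gamma|.
\end{aligned}
\end{equation}
With these choices, \eqref{comp} is therefore the same as \eqref{main}.

\subsection{The space forms}
The sphere $\mathbb S^{n+1}$ corresponds to $\lambda=\sin r$, where $r\in[0,\pi]$ is the distance from the origin $o$. A hypersurface in $\mathbb S^{n+1}$ is \emph{convex} if it bounds an open geodesically convex subset $\Omega$ of an open hemisphere. The hemisphere need not be centered at $o$, and $\Omega$ may be all of it.

We will use the Crofton formula (see \cite{Sa} or \cite[3.2.48]{Fe}). Let $m$ be the rotation invariant measure of total mass $\omega_n$ on the space of great circles in $\mathbb S^{n+1}$. If $T$ is a Borel subset of a finite union of smooth hypersurfaces, then its area is
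\begin{equation}\label{crofton}
|T|=\frac12\int\#(\gamma\cap T)\,dm(\gamma).
\end{equation}
Suppose that $\Sigma=\partial\Omega$ is convex. A great circle that meets $\Omega$ meets $\Sigma$ exactly twice. Those that meet $\Sigma$ but not $\Omega$ are tangent to $\Sigma$ and form a null set. Thus
\begin{equation}\label{cauchy}
|\Sigma|=m\{\gamma:\gamma\cap\Omega\ne\emptyset\}\le\omega_n.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{KW}}]\label{spaceforms}
Let $\Sigma=\partial\Omega$ be a star-shaped mean convex hypersurface in $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$, or a convex hypersurface in $\mathbb S^{n+1}$. Then for every $k>0$ and every choice of the origin,
\begin{equation}\label{sf}
\int_\Sigma\lambda^k\,d\mu\ge\frac{n}{n+k}\omega_n^{-\frac kn}|\Sigma|^{\frac{n+k}{n}}+k\int_\Omega\lambda^{k-1}\lambda'\,dv,
\end{equation}
with equality exactly when $\Omega$ is a geodesic ball centered at the origin.
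\end{theorem}

\begin{proof}
\textbf{Case 1: $\mathbb R^{n+1}$ and $\mathbb H^{n+1}$.} Apply Lemma \ref{field} in polar coordinates about a point over which $\Sigma$ is a radial graph. The conditions \eqref{X} do not refer to that point, so Proposition \ref{compare} applies in polar coordinates about the origin. By \eqref{value}, it gives \eqref{sf} and the equality case.

\smallskip
\textbf{Case 2: $\mathbb S^{n+1}$.} By \eqref{cauchy} there is $R\in(0,\pi/2]$ with $|S_R|=|\Sigma|$. For $0<s<\pi/2$, we add the ball $B_s$ to $\Omega$ and remove the antipodal ball:
\[
E_s=(\Omega\cup B_s)\setminus(-B_s).
\]
The boundary of $E_s$ is contained in
\[
T_s=\big(\Sigma\cap\{s<r<\pi-s\}\big)\cup\big(S_s\setminus\Omega\big)\cup\big(S_{\pi-s}\cap\overline\Omega\big).
\]
The function $f=\sin^kr$ satisfies $f(0)=0$ and $f(\pi-s)=f(s)$. By Fubini's theorem,
\begin{align*}
\int_\Sigma f\,d\mu&=\int_0^{\pi/2}f'(s)\,\big|\Sigma\cap\{s<r<\pi-s\}\big|\,ds,\\
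\int_\Omega f'\,dv&=\int_0^{\pi/2}f'(s)\big(|S_s\cap\Omega|-|S_{\pi-s}\cap\overline\Omega|\big)\,ds.
\end{align*}
Subtracting, we obtain
\begin{equation}\label{layer}
\int_\Sigma f\,d\mu-\int_\Omega f'\,dv=\int_0^{\pi/2}f'(s)\big(|T_s|-|S_s|\big)\,ds.
\end{equation}

Every great circle $\gamma$ that meets $\Omega\cup B_s$ meets $\partial E_s$ at least twice. Indeed, if $\gamma$ meets $B_s$, then it also meets $-B_s$, so it passes from the interior of $E_s$ to the exterior and back. Otherwise $\gamma$ misses both balls, and $\gamma\cap E_s=\gamma\cap\Omega$ is an arc with two endpoints. Applying \eqref{crofton} to $T_s$, and \eqref{cauchy} to $\Omega$ and to $B_s$, we get
\begin{equation}\label{Ts}
|T_s|\ge m\{\gamma:\gamma\cap(\Omega\cup B_s)\ne\emptyset\}\ge\max\{|\Sigma|,|S_s|\}.
\end{equation}
Since $f'>0$ on $(0,\pi/2)$, the right side of \eqref{layer} is at least
\[
\int_0^Rf'(s)\big(|\Sigma|-|S_s|\big)\,ds=f(R)|\Sigma|-\int_{B_R}f'\,dv.
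\]
By \eqref{value} this proves \eqref{sf}, and equality holds for $\Omega=B_R$.

To see that there is no other equality case, suppose that $\nu\ne\partial_r$ at some $x\in\Sigma\setminus\{\pm o\}$. Let $\gamma(t)$ be the unit speed great circle starting at $x$ in the direction $\nu-\partial_r$. At $t=0$ it leaves $\Omega$ transversally, and $r$ has negative derivative along it. Hence
\[
\cos r(\gamma(t))=\langle o,\gamma(t)\rangle=c\cos(t-t_0)
\]
with $0<c\le1$ and $0<t_0<\pi$. In particular $|\cos r(x)|<c$. Take any $s$ in the interval defined by $|\cos r(x)|<\cos s<c$. Then $s<r(x)<\pi-s$, and for small $\varepsilon>0$ the points
\[
\gamma(t_0-\pi)\in-B_s,\qquad\gamma(-\varepsilon)\in\Omega,\qquad\gamma(\varepsilon)\notin\overline\Omega,\qquad\gamma(t_0)\in B_s
\]
lie alternately in the exterior and the interior of $E_s$. So $\gamma$ and all nearby great circles meet $T_s$ at least four times. The first inequality in \eqref{Ts} is then strict on an interval of values of $s$, and \eqref{sf} is strict.

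Equality in \eqref{sf} therefore implies $\nu=\partial_r$ on $\Sigma\setminus\{\pm o\}$. Then $\cos r$ is constant on the connected hypersurface $\Sigma$, and $\Omega$ is a ball centered at $o$.
\end{proof}

\begin{remark}
In the sphere, the theorem also holds for the region on the other side of $\Sigma$. Indeed, $\lambda^{k-1}\lambda'$ has integral zero over $\mathbb S^{n+1}$, so replacing $\Omega$ by its complement has the same effect on \eqref{sf} as replacing $o$ by $-o$.
\end{remark}

\begin{remark}
The same method gives \cite[Proposition 3.1]{GWZ} and its hyperbolic counterpart. Let $\Omega$ be a smooth bounded domain in $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$ that is outward minimizing, meaning that no bounded set containing it has smaller perimeter. Comparison with $\Omega\cup B_s$ gives $|\Sigma\cap B_s|\le|S_s\setminus\Omega|$. Multiplying by $f'(s)$ and integrating over $(0,R)$, we get
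\[
\int_\Sigma q\,d\mu\le\int_{B_R\setminus\Omega}f'\,dv.
\]
This replaces \eqref{outside}, and \eqref{sf} follows. If equality holds, then $\Omega\subset B_R$ as before. Moreover, for almost every $s<R$, the set $\Omega\cup B_s$ has least perimeter among the bounded sets containing $\Omega$. So $S_s\setminus\overline\Omega$ has zero mean curvature and must be empty, which gives $\Omega=B_R$.
\end{remark}

\subsection{General warped products}
Both \cite[Theorem 4.2]{KW} and \cite[Theorem 4.3]{KW} assume \eqref{warp}, along with further conditions on $N$ and $\lambda$. They are therefore contained in the following statement.

\begin{theorem}\label{warped}
Let $N^n$ be any closed Riemannian manifold, and let $\overline M^{n+1}=[a,\infty)\times N$ be a warped product satisfying \eqref{warp}. Let $\Sigma$ be a star-shaped mean convex hypersurface, and let $\Omega$ be the region between $\Gamma=\{a\}\times N$ and $\Sigma$. Then for every $k>0$,
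\[
\int_\Sigma\lambda^k\,d\mu\ge\frac{n}{n+k}|N|^{-\frac kn}|\Sigma|^{\frac{n+k}{n}}+k\int_\Omega\lambda^{k-1}\lambda'\,dv+\frac{k}{n+k}\lambda^k(a)|\Gamma|,
\]
with equality exactly when $\Sigma$ is a slice.
\end{theorem}

\begin{proof}
Write $\Sigma=\{r=\rho(\theta)\}$. Then $|\Sigma|\ge\int_N\lambda^n(\rho)\,d\mu_N>|\Gamma|$. Also $\lambda(r)\to\infty$ as $r\to\infty$, by \eqref{warp}. Hence there is $R>a$ with $|S_R|=|\Sigma|$. The theorem now follows from Lemma \ref{field}, Proposition \ref{compare} and \eqref{value}.
\end{proof}

\end{document}
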